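\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}

\title{Soliton resolution and classification of localized nonlinear waves of arbitrary order in the $n$-component coupled Hirota equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the semi-rational solutions of the $n$-component coupled Hirota equation produced by $N$ Darboux steps at a branch point of index $\nu$ of a plane-wave background. For all $n$, $N$ and $\nu$ we prove an explicit far-field formula, uniform in every direction of the $(x,t)$-plane, with error $O((x^2+t^2)^{-1/2})$. It shows that the solution resolves, as $t\to\pm\infty$, into a chain of at most $N$ dark--bright solitons. Neighbouring solitons separate like $(\nu+1)\log|t|$ in units of their width, and all positions, phases and polarizations are found in closed form. The polarizations are arbitrary, except that neighbours cannot be orthogonal. For the three-component system this classifies the waves of every order. There are $6$ types at first order, $20$ at second order and $59$ at third order, which answers a question left open by Xu and Chen.
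\end{abstract}

\end{frontmatter}

\section{Introduction}

Solitons, breathers and rogue waves are the basic localized waves of nonlinear optics, Bose--Einstein condensates and deep water. In the scalar nonlinear Schr\"odinger (NLS) equation, rogue waves are modelled by the Peregrine solution \cite{Per} and its higher-order analogues \cite{GLL,OY}. A coupled system also has semi-rational solutions, in which a rogue wave coexists with dark--bright solitons or breathers. These were found for the Manakov system by Guo and Ling \cite{GL} and by Baronio et al.\ \cite{Bar}. Mu, Qin and Grimshaw \cite{MQG} constructed them at every order.

In this paper we consider the $n$-component coupled Hirota equation
\begin{equation}\label{H}
iq_t+\tfrac12q_{xx}+|q|^2q+i\epsilon\left[q_{xxx}+3|q|^2q_x+3(q^\dag q_x)q\right]=0,\qquad q=(q_1,\dots,q_n)^T .
\end{equation}
Here $\epsilon$ is real, $*$ denotes complex conjugation, $\dag$ the conjugate transpose, and $|q|^2=q^\dag q$. The case $n=2$ is due to Tasgal and Potasek \cite{TP}, and $\epsilon=0$ is the vector NLS equation.

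Wang, Li and Chen \cite{WLC} studied first- and second-order localized waves of \eqref{H} for $n=2$. Xu and Chen \cite{XC} treated $n=3$. They listed six types of first-order waves, displayed six similar second-order ones, and left open whether the second order has more types. Later work reached arbitrary $n$ and higher branch points. Rational rogue waves were constructed in \cite{ZLY,WZW}, and their large-parameter patterns are studied in \cite{ZLY,CWWZ}. Closest to our setting, Weng et al.\ \cite{Weng} obtained semi-rational solutions of \eqref{H} on mixed backgrounds and analysed their splitting into rogue waves and solitons on curved paths. To our knowledge that analysis concerns one Darboux step.

Logarithmic separation is classical for multiple-pole solitons on the zero background \cite{Olm}. Schiebold \cite{Sch} proved it at every order for the scalar NLS equation, and vector multiple-pole solutions of \eqref{H} are studied in \cite{WZ}. On a plane wave, the recent long-time analysis of the focusing Manakov system in \cite{ZGXJ} assumes that there is no discrete spectrum. We know of no earlier asymptotic description or classification of semi-rational waves of arbitrary order, even for $n=2$ and $\epsilon=0$.

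We give both. For the $N$th-order solutions of \cite{XC}, on the background $de^{i\tau t}$ with $\tau=|d|^2$, our result reads
\begin{gather*}
q[N]=(-1)^Nde^{i\tau t}\prod_{j=1}^N\tanh\sqrt\tau(x-x_j)-\sqrt{2\tau}\sum_{j=1}^Np_je^{-i\vartheta_j}\sech\sqrt\tau(x-x_j)+O\Big(\frac{\log|t|}{|t|}\Big),\\
x_j=4\epsilon\tau t+\frac{N+1-3j}{\sqrt\tau}\log|t|+\text{const}_j ,
\end{gather*}
uniformly in $x$, whenever the solution is not purely rational. The coefficient $N+1-3j$ replaces the $N+1-2j$ of multiple-pole solitons. Both are instances of one law that holds at branch points of any index. In \cite{XC} the unit vectors $p_j$ all coincide, whereas in general they do not, and this produces the new types.

Section 2 puts the generalized Darboux transformation (DT) in a suitable form. Section 3 constructs the solutions, proves the asymptotic formulas and gives the classification. Section 4 contains the conclusions.

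\section{Generalized Darboux transformation}

Split matrices of size $n+1$ into blocks of sizes $1$ and $n$, and put
\[
J=\begin{bmatrix}1&0\\0&0\end{bmatrix},\qquad \Gamma=2J-I,\qquad Q=\begin{bmatrix}0&-q^\dag\\q&0\end{bmatrix}.
\]
Eq.~\eqref{H} is the compatibility condition of the Lax pair
\begin{gather}
\Phi_x=U\Phi,\qquad \Phi_t=\left(-\tfrac i2V_2-\epsilon V_3\right)\Phi,\label{Lax}\\
U=\lambda J+Q,\qquad V_2=\lambda U+\Gamma(Q_x-Q^2),\qquad V_3=\lambda V_2+Q_{xx}-2Q^3+[Q,Q_x].\nonumber
\end{gather}
Fix $\lambda_0$ with $\Lambda=\re\lambda_0>0$. As local spectral parameter we use
\[
z=\frac{\lambda-\lambda_0}{\lambda+\lambda_0^*},\qquad\text{for which}\qquad \lambda+\lambda'^*=\frac{2\Lambda(1-zz'^*)}{(1-z)(1-z'^*)}.
\]
The symbol $[z^k]$ extracts the coefficient of $z^k$ from a formal power series.

\medskip\noindent\emph{1. The one-step DT.}
We use the following classical result \cite{TU,ZLY}. Let $P$ be the orthogonal projector onto a nonzero solution of \eqref{Lax} at $\lambda=\lambda_0$. Then $T=I-P+zP$ maps solutions of \eqref{Lax} with potential $q$ to solutions with potential
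\[
q[1]=q-2\Lambda P_{21},
\]
and $q[1]$ solves \eqref{H}. The diagonal blocks of $T_x+TU=U[1]T$ show that $P_x$ and $Q[1]P-PQ$ have the same diagonal blocks. Hence
\begin{equation}\label{cons1}
2\Lambda\,\partial_xP_{22}=q[1](q-q[1])^\dag+(q-q[1])q^\dag=qq^\dag-q[1]q[1]^\dag .
\end{equation}

\noindent\emph{2. The $N$-step DT.}
Let $\Phi=\sum_k\Phi^{[k]}z^k$, with $\Phi^{[0]}\ne0$, solve \eqref{Lax} for a seed $q[0]$. Following \cite{GLL}, put $\Phi_1=\Phi$, let $P_j$ be the orthogonal projector onto $\Phi_j|_{z=0}$, and set
\begin{equation}\label{gDT}
\Phi_{j+1}=z^{-1}(I-P_j+zP_j)\Phi_j .
\end{equation}
With $K=2\Lambda(P_1+\dots+P_N)$, the $N$th-order solution satisfies
\begin{equation}\label{qN}
q[N]=q[0]-K_{21},\qquad q[N]q[N]^\dag-q[0]q[0]^\dag=-\partial_xK_{22},\qquad \operatorname{tr}K=2\Lambda N .
\end{equation}
Multiplying $\Phi$ by a scalar series that does not vanish at $z=0$ leaves the $P_j$ unchanged.

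The recursion \eqref{gDT} is the Blaschke--Potapov factorization algorithm \cite{Pot}. We shall apply it twice, so we state its properties separately.

\begin{lemma}\label{L}
Let $h(z)$ be a vector power series with $h(0)\neq0$. Put $h_1=h$ and
\[
H_j=|h_j(0)|,\quad p_j=\frac{h_j(0)}{H_j},\quad h_{j+1}=z^{-1}(I-p_jp_j^\dag)h_j+p_jp_j^\dag h_j,\quad f_j=(1-z)z^{j-1}p_j^\dag h_j .
\]
\begin{enumerate}
\item[(a)] $H_j>0$ and $p_j^\dag p_{j+1}=H_j/H_{j+1}$ for all $j$.
\item[(b)] $f_j=H_jz^{j-1}+O(z^j)$, and
\[
h=\sum_{j\ge1}f_jp_j,\qquad \frac{h(z')^\dag h(z)}{\lambda+\lambda'^*}=\frac1{2\Lambda}\sum_{j\ge1}f_j(z')^*f_j(z).
\]
\item[(c)] Any unit vectors $p_1,\dots,p_L$ with $p_j^\dag p_{j+1}>0$ arise from a polynomial $h$ with coefficients in their span.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $p_j^\dag h_{j+1}(0)=H_j$. For (b), the recursion gives $z^{j-1}h_j-z^jh_{j+1}=f_jp_j$ and
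\[
h_j(z')^\dag h_j(z)-zz'^*\,h_{j+1}(z')^\dag h_{j+1}(z)=(1-zz'^*)\,\big(p_j^\dag h_j(z')\big)^*\,p_j^\dag h_j(z).
\]
Multiply the last identity by $(zz'^*)^{j-1}/(\lambda+\lambda'^*)$, and sum both identities over $j$. For (c), take $h_L=p_L$ and define $h_j=p_jp_j^\dag h_{j+1}+z(I-p_jp_j^\dag)h_{j+1}$ for $j=L-1,\dots,1$. Then $h_j(0)$ is a positive multiple of $p_j$, and the recursion holds.
\end{proof}

The lemma gives a short proof of the known Gram form of the DT (compare \cite{ZLY}).

\begin{proposition}\label{P}
Let $A=(\Phi^{[0]},\dots,\Phi^{[N-1]})$ and
\[
M_{k'k}=[(z'^*)^{k'}z^k]\,\frac{\Phi(z')^\dag\Phi(z)}{\lambda+\lambda'^*},\qquad 0\le k,k'<N .
\]
Then $M$ is positive definite and $K=AM^{-1}A^\dag$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{L} to $h=\Phi$. The $N\times N$ matrix $\mathsf f=([z^k]f_j)$ is triangular with positive diagonal. By (b), $A=(p_1,\dots,p_N)\mathsf f$ and $M=\mathsf f^\dag\mathsf f/(2\Lambda)$. So $AM^{-1}A^\dag=2\Lambda\sum_jp_jp_j^\dag=K$.
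\end{proof}

\section{Localized nonlinear wave solutions}

\subsection{The vector solution and the first-order localized waves}

Let $d_1,\dots,d_m\in\mathbb C^n$ be nonzero and mutually orthogonal, with $0\le m\le n$. Let $b_1,\dots,b_m$ be distinct real numbers, and put $\tau=\sum|d_l|^2$ and $\tau_1=\sum b_l|d_l|^2$. Our seed is
\[
q[0]=\sum_{l=1}^md_le^{i\theta_l},\qquad \theta_l=b_lx+\left[\tau-\tfrac12b_l^2+\epsilon(b_l^3-3\tau b_l-3\tau_1)\right]t .
\]
Let $\mathcal W\subset\mathbb C^n$ be the orthogonal complement of the $d_l$. Every constant vector $(0,w)$ with $w\in\mathcal W$ solves \eqref{Lax}. So does
\begin{equation}\label{Y}
Y(\mu)=e^{\xi}\Big(1,\ \sum_l\frac{d_le^{i\theta_l}}{\mu+ib_l}\Big)\qquad\text{at}\qquad\lambda=\lambda(\mu)=\mu+\sum_l\frac{|d_l|^2}{\mu+ib_l},
\end{equation}
where
\[
\xi=\mu x+\Omega(\mu)t,\qquad \Omega(\mu)=-i\left(\tfrac12\mu^2+\tau\right)-\epsilon(\mu^3+3\tau\mu-3i\tau_1).
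\]
Indeed, $U$, $V_2$, $V_3$ multiply the first entry of $Y$ by $\mu$, $\mu^2+2\tau$, $\mu^3+3\tau\mu-3i\tau_1$, respectively. They multiply its $d_l$-part by $\mu+ib_l$, $\mu^2+b_l^2$, $\mu^3+3\tau\mu-ib_l^3+3i\tau b_l$.

Fix $\mu_0=\kappa+i\eta$ with $\kappa>0$, and let $\lambda_0=\lambda(\mu_0)$. Then $\Lambda\ge\kappa>0$. Let $\nu\geq1$ be the order of the zero of $\lambda(\mu)-\lambda_0$ at $\mu_0$. The value $\nu=1$ gives multiple-pole solitons, and $\nu\ge2$ gives rogue waves. Every $\nu\le m+1$ is allowed, including the maximal branch points of \cite{ZLY,Weng}. Choose a local coordinate $s$ at $\mu_0$ such that
\[
z=s^\nu,\qquad \zeta:=\frac{\mu-\mu_0}{\mu+\mu_0^*}=cs+O(s^2),\quad c\ne0 .
\]
For an integer $0\le\rho<\nu$, put $\nu_k=\nu k+\rho$ and
\[
\mathcal E_\rho\Psi=\sum_{k\ge0}z^k\,[s^{\nu_k}]\Psi(s).
\]
This operator commutes with multiplication by power series in $z=s^\nu$. Therefore
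\begin{equation}\label{Phi}
\Phi=\mathcal E_\rho\big(g(s)Y\big)+\big(0,w(z)\big),\qquad g(0)\ne0,
\end{equation}
solves \eqref{Lax} for any scalar series $g$ and any $\mathcal W$-valued series $w$. Its value at $z=0$ has a nonzero first entry for large $x$, so the DT applies. From now on $q[N]$ denotes the solution generated by \eqref{Phi}.

Write $w=z^rh$ with $h(0)\neq0$ and put $L=N-r$. If $w=O(z^N)$, put $r=N$ and $L=0$. From now on $p_j\in\mathcal W$, $H_j$ and $f_j$ $(1\le j\le L)$ are the quantities that Lemma \ref{L} assigns to this $h$. They do not depend on $x$ or $t$. We also set
\[
\xi_0=\mu_0x+\Omega(\mu_0)t,\qquad X=2\kappa\big(x+\Omega'(\mu_0)t\big),\qquad \gamma_l=\frac{ib_l-\mu_0^*}{ib_l+\mu_0},\quad|\gamma_l|=1 .
\]

\medskip\noindent\emph{The basic case.}
The setting of \cite{XC} is $m=1$, $b_1=0$, $d_1=d$ and $\mu_0=\kappa=\sqrt\tau$. We call it the basic case. Here
\[
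\lambda_0=\Lambda=2\sqrt\tau,\quad \nu=2,\quad s=\zeta,\quad c=1,\quad \gamma_1=-1,\quad X=2\sqrt\tau(x-6\epsilon\tau t)-2i\tau t .
\]
The Lax pair of \cite{XC} becomes \eqref{Lax} after complex conjugation, a rescaling of $\lambda$ and removal of a scalar exponential. The vector solution used there has $\rho=1$ and a constant $w$, linear in two parameters $\alpha,\beta$.

In the basic case, \eqref{Phi} covers every generalized DT at $\lambda_0$. To see this, note that at $z=0$ the solutions $\mathcal E_0Y$ and $\mathcal E_1Y$ equal $e^{\xi_0}(1,q[0]/\kappa)$ and $e^{\xi_0}(X,(X-2)q[0]/\kappa)$. These are independent, so every series solution has the form
\[
c_0(z)\mathcal E_0Y+c_1(z)\mathcal E_1Y+(0,w(z)).
\]
If $c_1(0)\ne0$, this is \eqref{Phi} with $\rho=1$ and $g=c_1(s^2)+sc_0(s^2)$. If $c_1(0)=0\neq c_0(0)$, it is \eqref{Phi} with $\rho=0$ and $g=c_0(s^2)+s^{-1}c_1(s^2)$. If $c_0(0)=c_1(0)=0$, the first step leaves the seed unchanged and the order drops by one.

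For $N=1$, $\rho=1$, $g=g(0)(1+s)$ and $E=g(0)e^{\xi_0}$, we recover the first-order wave of \cite{Bar,XC}:
\begin{equation}\label{first}
q[1]=de^{i\tau t}-\frac{4(X^*+1)\left[|E|^2(X-1)\,de^{i\tau t}+\sqrt\tau E^*w(0)\right]}{2|E|^2(|X|^2+1)+|w(0)|^2}.
\end{equation}
For large $|X|$ it depends, to leading order, only on $EX/|w(0)|$. We now show that $L$ quantities of this kind govern the wave of order $N$.

\subsection{The $N$th-order localized waves}

We assume throughout that
\begin{equation}\label{nd}
1+6\epsilon\eta\ne0 .
\end{equation}
This always holds in the basic case and for $\epsilon=0$. Since $\im\Omega'(\mu_0)=-\kappa(1+6\epsilon\eta)$, it says that $|X|$ is comparable to $(x^2+t^2)^{1/2}$. For $1\le j\le L$ define
\begin{gather}
Z_j=C_jX^{\sigma_j}e^{\xi_0},\qquad \sigma_j=(\nu+1)j+\nu(r-1)+\rho-N,\label{Z}\\
C_j=(-1)^{L-j}\sqrt{\frac\Lambda\kappa}\;\frac{g(0)\,c^{\nu_{r+j-1}}}{H_j}\;\frac{\nu^{N-j}\,(r+j-1)!\,(L-j)!}{(\nu_{r+j-1})!\,(j-1)!}.\label{C}
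\end{gather}

\begin{theorem}\label{T1}
As $x^2+t^2\to\infty$, uniformly in all directions,
\begin{equation}\label{far}
q[N]=\sum_{l=1}^md_le^{i\theta_l}\Bigg[\gamma_l^r-(1-\gamma_l)\sum_{j=1}^L\frac{\gamma_l^{N-j}|Z_j|^2}{1+|Z_j|^2}\Bigg]-2\sqrt{\kappa\Lambda}\sum_{j=1}^L\frac{Z_j^*\,p_j}{1+|Z_j|^2}+O(|X|^{-1}).
\end{equation}
\end{theorem}

The order of the error cannot be improved in general, as \eqref{first} with $w=0$ shows along the line $\re X=0$.

\begin{proof}
We express $K$ through the orthogonal projector onto the column space of a rectangular matrix, and then locate that space by its maximal minors. Factorizing a rogue-wave Gram matrix in order to use its minors is an idea of Ohta and Yang \cite{OY}.

\emph{Step 1: factorization.}
From \eqref{Y} and $\mu=(\mu_0+\mu_0^*\zeta)/(1-\zeta)$ we get
\begin{gather}
\frac{Y(\mu')^\dag Y(\mu)}{\lambda+\lambda'^*}=\frac{e^{\xi+\xi'^*}}{\mu+\mu'^*}=\frac{e^{\xi+\xi'^*}}{2\kappa}\sum_{a\ge0}(1-\zeta)\zeta^a\big((1-\zeta')\zeta'^a\big)^*,\label{ker}\\
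1=\sum_{a\ge0}(1-\zeta)\zeta^a,\qquad \frac1{\mu+ib_l}=\frac{1-\gamma_l}{2\kappa}\sum_{a\ge0}\gamma_l^a(1-\zeta)\zeta^a.\label{exp}
\end{gather}
Let $F$ be the matrix with columns $k=0,\dots,N-1$ and with rows $R_a$ $(0\le a\le\nu_{N-1})$ and $S_j$ $(1\le j\le L)$ given by
\[
R_{ak}=(2\kappa)^{-1/2}[s^{\nu_k}]\,ge^\xi(1-\zeta)\zeta^a,\qquad S_{jk}=(2\Lambda)^{-1/2}[z^k]\,z^rf_j .
\]
Rows with larger $a$ or $j$ would vanish. Denote by $e_a$ and $e_j'$ the standard basis vectors belonging to the rows $R_a$ and $S_j$.

The two terms of \eqref{Phi} are orthogonal. Apply $\mathcal E_\rho$ in both variables to \eqref{ker}, multiplied by $g(s)g(s')^*$, and apply Lemma \ref{L}(b) to $w=z^rh$. This gives $M=F^\dag F$. Likewise, \eqref{exp} and Lemma \ref{L}(b) give $A=BF$, where $B$ is the bounded matrix with columns
\[
Be_a=\Big(\sqrt{2\kappa},\ \frac1{\sqrt{2\kappa}}\sum_l(1-\gamma_l)\gamma_l^a\,d_le^{i\theta_l}\Big),\qquad Be_j'=\big(0,\sqrt{2\Lambda}\,p_j\big).
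\]
By Proposition \ref{P},
\begin{equation}\label{KB}
K=B\,\Pi\,B^\dag,\qquad \Pi=F(F^\dag F)^{-1}F^\dag ,
\end{equation}
and $\Pi$ is the orthogonal projector onto the column space of $F$.

\emph{Step 2: scaling.}
We have $\xi=\xi_0+cXs+\cdots$. The higher coefficients are linear in $(x,t)$, so they are $O(|X|)$ by \eqref{nd}. Hence $[s^k]e^{\xi-\xi_0}=(cX)^k/k!+O(|X|^{k-1})$. Divide column $k$ of $F$ by $(cX)^{\nu_k}$, which does not change $\Pi$. The new matrix $\hat F$ has entries
\[
\hat R_{ak}=u_a\Big(\frac1{(\nu_k-a)!}+O(|X|^{-1})\Big),\qquad \hat S_{jk}=u'_j\big(\delta_{k,r+j-1}+O(|X|^{-1})\big),
\]
where $1/k!=0$ for $k<0$, and the row weights are
\[
u_a=(2\kappa)^{-1/2}g(0)e^{\xi_0}X^{-a},\qquad u'_j=(2\Lambda)^{-1/2}H_j\,(cX)^{-\nu_{r+j-1}} .
\]
Let $F^\infty$ be the constant matrix with entries $1/(\nu_k-a)!$ and $\delta_{k,r+j-1}$.

\emph{Step 3: the leading minors.}
For $0\le j\le L$ consider the ordered list of $N$ rows
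\[
\mathcal I_j=(R_0,\dots,R_{r-1};\ S_1,\dots,S_j;\ R_{N-j-1},R_{N-j-2},\dots,R_r).
\]
Let $\Delta_j$ be the corresponding minor of $F^\infty$. The rows $S_1,\dots,S_j$ eliminate the columns $r,\dots,r+j-1$ and leave the columns
\[
\mathcal N_j=\{0,\dots,r-1\}\cup\{r+j,\dots,N-1\}.
\]
Now $\nu_k!/(\nu_k-a)!$ is a monic polynomial of degree $a$ evaluated at $\nu_k$. So $\pm\Delta_j\prod_{k\in\mathcal N_j}\nu_k!$ is the Vandermonde determinant of the distinct numbers $\nu_k$, $k\in\mathcal N_j$. In particular $\Delta_j\ne0$.

The lists $\mathcal I_{j-1}$ and $\mathcal I_j$ differ in one position only, where $R_{N-j}$ is replaced by $S_j$. Define a vector $y$, supported on $\mathcal N_{j-1}$, by
\[
y_k=\nu_k!\prod_{k'\in\mathcal N_{j-1}\setminus\{k\}}(\nu_k-\nu_{k'})^{-1}.
\]
The product of row $R_a$ of $F^\infty$ with $y$ is a divided difference of order $N-j$ of a monic polynomial of degree $a$. It equals $0$ for $a<N-j$ and $1$ for $a=N-j$. The product of row $S_i$ with $y$ is $y_{r+i-1}$, which vanishes for $i<j$. Thus $y$ spans the kernel of the $N-1$ common rows, and
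\[
\frac{\Delta_{j-1}}{\Delta_j}=\frac1{y_{r+j-1}}=(-1)^{L-j}\,\frac{\nu^{N-j}(r+j-1)!\,(L-j)!}{(\nu_{r+j-1})!\,(j-1)!}.
\]
Let $W_j$ be $\Delta_j$ times the product of the weights of the rows in $\mathcal I_j$. Comparison with \eqref{Z} and \eqref{C} gives
\begin{equation}\label{ratio}
\frac{W_{j-1}}{W_j}=\frac{u_{N-j}}{u'_j}\,\frac{\Delta_{j-1}}{\Delta_j}=Z_j .
\end{equation}
The minor of $\hat F$ on $\mathcal I_j$ is $W_j(1+O(|X|^{-1}))$. Moreover, $|u_{a+1}/u_a|=|X|^{-1}$ and $|u'_{j+1}/u'_j|=|cX|^{-\nu}$. So every other maximal minor with exactly $j$ rows of type $S$ is $O(|W_j|/|X|)$. These estimates hold whatever the size of $e^{\xi_0}$.

\emph{Step 4: comparison.}
Let $G$ be the matrix with the mutually orthogonal columns
\[
e_0,\dots,e_{r-1},\qquad Z_1e_{N-1}+e_1',\ \dots,\ Z_Le_{N-L}+e_L' .
\]
By \eqref{ratio}, its minor on $\mathcal I_j$ is $\prod_{i>j}Z_i=W_j/W_L$. Any other nonzero maximal minor with $j$ rows of type $S$ is, up to sign, a product of a different set of $L-j$ of the $Z_i$. Since $Z_i/Z_{i+1}=O(|X|^{-\nu-1})$, such a minor is $O(|X|^{-1}|W_j/W_L|)$.

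Write $\wedge G$ for the exterior product of the columns of $G$, whose coordinates are the maximal minors. We have shown that
\[
\big|W_L^{-1}(\wedge\hat F)-\wedge G\big|=O(|X|^{-1})\,|\wedge G| .
\]
The orthogonal projector onto the column space of $G$ has entries $(\iota_{a'}{\wedge}G)^\dag(\iota_a{\wedge}G)/|\wedge G|^2$, where $\iota_a$ is contraction with a basis vector. (Check this on an orthonormal basis of the column space.) The same holds for $\hat F$. The two projectors therefore differ by $O(|X|^{-1})$, that is,
\begin{equation}\label{Pi}
\Pi=\sum_{a<r}e_ae_a^\dag+\sum_{j=1}^L\frac{(Z_je_{N-j}+e'_j)(Z_je_{N-j}+e'_j)^\dag}{1+|Z_j|^2}+O(|X|^{-1}).
\end{equation}
Inserting \eqref{Pi} in \eqref{KB} and \eqref{qN} gives \eqref{far}.
\end{proof}

We turn to large times. Put
\begin{gather*}
v=\epsilon(\kappa^2-3\eta^2+3\tau)-\eta,\qquad \omega=-2\kappa^2\left[2\epsilon\kappa+i(1+6\epsilon\eta)\right],\\
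x_j(t)=vt-\kappa^{-1}\big(\sigma_j\log|\omega t|+\log|C_j|\big),\qquad \vartheta_j=\im\xi_0+\arg\big(C_j(\omega t)^{\sigma_j}\big).
\end{gather*}

\begin{theorem}\label{T2}
As $t\to\pm\infty$, uniformly for $x\in\mathbb R$,
\begin{equation}\label{long}
\begin{split}
q[N]={}&\sum_{l=1}^m\gamma_l^r\,d_le^{i\theta_l}\prod_{j=1}^L\Big(\frac{1+\gamma_l}2-\frac{1-\gamma_l}2\tanh\kappa(x-x_j)\Big)\\
&-\sqrt{\kappa\Lambda}\sum_{j=1}^Lp_je^{-i\vartheta_j}\sech\kappa(x-x_j)+O\Big(\frac{\log|t|}{|t|}\Big).
\end{split}
\end{equation}
Thus there are exactly $L$ solitons, and $x_j-x_{j+1}=(\nu+1)\kappa^{-1}\log|t|+\mathrm{const}$. The $j$th soliton has the same polarization $p_j$ and the same offset $x_j-vt$ at times $t$ and $-t$. The constant part of its phase changes by $\pi\sigma_j$.
\end{theorem}

\begin{proof}
With $\tilde x=x-vt$ we have $\re\xi_0=\kappa\tilde x$ and $X=2\kappa\tilde x+\omega t$. Let
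\[
\tilde Z_j=C_j(\omega t)^{\sigma_j}e^{\xi_0}=e^{\kappa(x-x_j)+i\vartheta_j}.
\]
We first replace $Z_j$ by $\tilde Z_j$ in \eqref{far}. Fix a large constant $C$. For $|\tilde x|\le C\log|t|$ we have $Z_j/\tilde Z_j=1+O(\log|t|/|t|)$, and the functions $|Z|^2/(1+|Z|^2)$ and $Z^*/(1+|Z|^2)$ are Lipschitz in $\log Z$. For $|\tilde x|>C\log|t|$, use $|t\im\omega|\le|X|\le2\kappa|\tilde x|+|\omega t|$. It shows that $\log|Z_j|$ and $\log|\tilde Z_j|$ differ from $\kappa\tilde x$ by at most $\kappa|\tilde x|/2$. The values of either function at $Z_j$ and at $\tilde Z_j$ are then within $O(e^{-\kappa|\tilde x|/2})=O(|t|^{-1})$ of a common limit.

This gives the $\sech$ terms. For the product, let
\[
\pi_j=\frac{|\tilde Z_j|^2}{1+|\tilde Z_j|^2}=\frac{1+\tanh\kappa(x-x_j)}2 .
\]
For $i>j$ we have $\pi_j(1-\pi_i)\le|\tilde Z_j/\tilde Z_i|^2=O(|t|^{-2})$. Hence, for $\gamma=\gamma_l$,
\begin{align*}
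\prod_j\big(1-(1-\gamma)\pi_j\big)&=1-(1-\gamma)\sum_j\pi_j\prod_{i>j}\big(\gamma+(1-\gamma)(1-\pi_i)\big)\\
&=1-(1-\gamma)\sum_j\gamma^{L-j}\pi_j+O(|t|^{-2}).
\end{align*}
Multiplying by $\gamma^r$ gives the bracket in \eqref{far}.
\end{proof}

For $m=0$, $n=1$, $\nu=1$ and $r=0$ we get $\sigma_j=2j-N-1$, the known law for multiple-pole solitons \cite{Olm,Sch}. In the basic case with $\rho=1$ we get
\[
v=4\epsilon\tau,\qquad \omega=-2\tau(2\epsilon\sqrt\tau+i),\qquad \sigma_j=3j+2r-N-1,
\]
and $r=0$ gives the formula in the Introduction. For example, when $N=2$ and $r=0$,
\[
Z_1=-\frac{2\sqrt2\,g(0)}{H_1}\,e^{\xi_0},\qquad Z_2=\frac{\sqrt2\,g(0)}{6H_2}\,X^3e^{\xi_0}.
\]
So one soliton travels on a straight line, and the other falls behind it by $3\tau^{-1/2}\log|t|$. Multiplying $w$ by a constant $k$ shifts every $x_j$ by $\kappa^{-1}\log|k|$. This quantifies the approach of the solitons to the rogue wave that is seen in \cite{XC} as $|\alpha|$ and $|\beta|$ grow.

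The asymptotic data also determine exact invariants of the solution. Let $q_\perp$ be the orthogonal projection of $q[N]$ onto $\mathcal W$.

\begin{corollary}\label{Cor}
\begin{enumerate}
\item[(a)] The polarizations satisfy $p_j^\dag p_{j+1}>0$. For every $L\le N$, every chain of $L$ unit vectors in $\mathcal W$ with this property occurs at order $N$.
\item[(b)] For every $t$,
\[
\int_{-\infty}^\infty\big(|q[N]|^2-\tau\big)\,dx=2\kappa L,\qquad \int_{-\infty}^\infty q_\perp q_\perp^\dag\,dx=2\Lambda\sum_{j=1}^Lp_jp_j^\dag .
\]
\item[(c)] The values of $q[N]$ span exactly $\operatorname{span}\{d_1,\dots,d_m,p_1,\dots,p_L\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Lemma \ref{L}(a),(c), with $w=z^{N-L}h$.

For (b), fix $t$. All $Z_j$ tend to $\infty$ as $x\to+\infty$ and to $0$ as $x\to-\infty$. By \eqref{KB} and \eqref{Pi}, the corresponding limits of $K_{11}$ are $2\kappa N$ and $2\kappa r$. Those of the $\mathcal W$-block of $K_{22}$ are $0$ and $2\Lambda\sum p_jp_j^\dag$. By \eqref{qN}, $|q[N]|^2-\tau=\partial_xK_{11}$, and $q_\perp q_\perp^\dag$ is minus the derivative of that block. Now integrate.

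For (c), part (b) shows that the values of $q_\perp$ span $\operatorname{span}\{p_j\}$. So the values of $q[N]$ lie in the stated space. Conversely, let a vector be orthogonal to all values of $q[N]$. As $x\to-\infty$ we have $q[N]-\sum\gamma_l^rd_le^{i\theta_l}\to0$. The $b_l$ are distinct, so the vector is orthogonal to each $d_l$. It is then orthogonal to all values of $q_\perp$, and hence to each $p_j$.
\end{proof}

If $w$ is constant, then $h_j=w$ for all $j$ and the $p_j$ coincide. By (c), every solution of \cite{XC} is therefore the image of a two-component solution under a constant unitary matrix. In the basic case, a solution needs three components exactly when two of its polarizations are not parallel. This requires $N\ge2$.

\subsection{Classification in the three-component system}

Take the basic case with $n=3$ and $0\ne d\in\mathbb R^3$. In this subsection $d^{(i)}$ and $p_j^{(i)}$ denote the components of $d$ and $p_j$. Here $\im\xi_0=-\frac32\tau t$. By \eqref{long}, near the $j$th soliton,
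\[
|q_i[N]|=\Big|d^{(i)}\tanh\sqrt\tau(x-x_j)+\sqrt{2\tau}\,p_j^{(i)}e^{i(\tau t/2+\mathrm{const})}\sech\sqrt\tau(x-x_j)\Big|+o(1).
\]
So this soliton appears in component $i$ in one of the four forms of Table 1.

\begin{center}
{\footnotesize Table 1. The $j$th soliton as seen in component $i$.\\[2mm]
\begin{tabular}{lll}
\hline
 & $p_j^{(i)}\neq0$ & $p_j^{(i)}=0$\\
\hline
$d^{(i)}\ne0$ & $\mathtt B$: breather of period $4\pi/\tau$ & $\mathtt D$: dark soliton\\
$d^{(i)}=0$ & $\mathtt S$: bright soliton & $\mathtt 0$: nothing\\
\hline
\end{tabular}}
\end{center}

Each component thus carries a word of $L$ letters, listing the solitons in the order $j=1,\dots,L$. We call the triple of words the \emph{type} of the solution. As in the list of six types in \cite{XC}, we identify types that differ by a permutation of components, and we omit solutions with an identically zero component. By Corollary \ref{Cor}(c), component $i$ vanishes identically exactly when $d^{(i)}$ and all $p_j^{(i)}$ vanish. The case $L=0$ is the single, purely rational, type.

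\begin{theorem}\label{T3}
Let $a_0=1$, $a_1=3$ and $a_L=2a_{L-1}+a_{L-2}$. The number of types with $L\ge1$ solitons is
\[
\mathcal T_L=\frac{4^L+3\cdot2^L+2}{6}+\frac32(a_L-1).
\]
The $N$-step generalized DT at the branch point produces exactly $1+\mathcal T_1+\dots+\mathcal T_N$ types. For $N=1,2,3$ these numbers are $6$, $20$ and $59$.
\end{theorem}

\begin{proof}
By Section 3.1, it suffices to consider \eqref{Phi}. By Corollary \ref{Cor}(a), and after adjusting phases, the possible polarizations are all chains of at most $N$ unit vectors in the plane $\mathcal W=d^\perp$ with no two neighbours orthogonal. The type records the supports of $d$ and of the $p_j$.

All vectors of $\mathcal W$ have the same support, apart from those on two or three special lines. A vector with this generic support can be chosen non-orthogonal to every special line. So the only restrictions come from orthogonality between special lines.

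(i) \emph{$d$ has support $\{1,2,3\}$.} The special lines are spanned by $(d^{(2)},-d^{(1)},0)$, $(d^{(3)},0,-d^{(1)})$ and $(0,d^{(3)},-d^{(2)})$. No two are orthogonal, so all $4^L$ sequences of supports occur. A transposition of components fixes $2^L$ of them and a $3$-cycle fixes one. Burnside's lemma gives $(4^L+3\cdot2^L+2)/6$ types.

(ii) \emph{$d$ has support $\{1,2\}$.} The special lines have supports $\{1,2\}$ and $\{3\}$ and are orthogonal. The generic support is $\{1,2,3\}$. So we count sequences in three symbols in which the two special symbols are never adjacent. Each admissible sequence has two admissible continuations, and a third if it ends in the generic symbol. Their number is therefore $a_L$. The constant sequence $\{1,2\}$ is omitted because it gives $q_3\equiv0$. Exchanging $q_1$ and $q_2$ fixes every sequence. This leaves $a_L-1$ types.

(iii) \emph{$d$ has support $\{1\}$.} The special lines have supports $\{2\}$ and $\{3\}$ and are orthogonal. The generic support is $\{2,3\}$. Of the $a_L$ sequences, the two constant special ones are omitted. Exchanging $q_2$ and $q_3$ fixes only the constant generic sequence. This leaves $(a_L-1)/2$ types.

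Adding the three cases gives $\mathcal T_L$. In particular $\mathcal T_1=5$, $\mathcal T_2=14$ and $\mathcal T_3=39$.
\end{proof}

At second order there are one rational type, five types with a single soliton ($r=1$), and the fourteen two-soliton types of Table 2.

\begin{center}
{\footnotesize Table 2. All two-soliton types of second-order localized waves.\\[2mm]
\begin{tabular}{cll}
\hline
Nonzero backgrounds & Types found in \cite{XC} & New types\\
\hline
3 & $\mathtt{(BB,BB,BB)}$, $\mathtt{(BB,BB,DD)}$ & $\mathtt{(BB,BB,BD)}$, $\mathtt{(BB,BB,DB)}$, $\mathtt{(BB,BD,DB)}$\\
2 & $\mathtt{(BB,BB,SS)}$, $\mathtt{(DD,DD,SS)}$ & $\mathtt{(BB,BB,S0)}$, $\mathtt{(BB,BB,0S)}$, $\mathtt{(BD,BD,SS)}$, $\mathtt{(DB,DB,SS)}$\\
1 & $\mathtt{(DD,SS,SS)}$ & $\mathtt{(DD,SS,S0)}$, $\mathtt{(DD,SS,0S)}$\\
\hline
\end{tabular}}
\end{center}

In each of the nine new types, $p_1$ and $p_2$ have different supports, so none of them reduces to two components. For example, take $d=(1,1,1)^T$ and $w=(1,-1,0)^T+z(1,1,-2)^T$. Then $p_1=(1,-1,0)^T/\sqrt2$ and $p_2=(1,0,-1)^T/\sqrt2$, and the type is $\mathtt{(BB,BD,DB)}$.

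This settles the question raised in \cite{XC}. With the constant $w$ used there, all letters of a word agree, so no order has more than six types. With a general $w$, the second order has exactly twenty.

\section{Conclusions}

We have determined the far field of the semi-rational waves \eqref{Phi} of the coupled Hirota equation for every order, every number of components and every branching index $\nu$. At large times the wave is a chain of $L=N-r$ dark--bright solitons with spacing $(\nu+1)\kappa^{-1}\log|t|$ and explicit constants. Their polarizations are the Blaschke--Potapov directions of $w(z)$. The same data give the exact mass of the solution and the number of components it needs. For the three-component system they give the complete list of types at every order.

The results concern one spectral point and the region far from the origin. On the background of \cite{XC} they cover every generalized DT at the branch point. For $m\ge2$ they cover the data \eqref{Phi}, which involve a single root $\mu_0$ of $\lambda(\mu)=\lambda_0$. When $1+6\epsilon\eta=0$, the proof of Theorem \ref{T1} still applies in any sector $|X|\ge\delta(x^2+t^2)^{1/2}$ with $\delta>0$, but not near the line $X=0$. That exceptional line, and interactions between chains with different spectral points, remain to be studied.

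\begin{thebibliography}{99}
\bibitem{Per} D.H. Peregrine, Water waves, nonlinear Schr\"odinger equations and their solutions, J. Austral. Math. Soc. B 25 (1983) 16.
\bibitem{GLL} B. Guo, L. Ling, Q.P. Liu, Nonlinear Schr\"odinger equation: generalized Darboux transformation and rogue wave solutions, Phys. Rev. E 85 (2012) 026607.
\bibitem{OY} Y. Ohta, J. Yang, General high-order rogue waves and their dynamics in the nonlinear Schr\"odinger equation, Proc. R. Soc. A 468 (2012) 1716.
\bibitem{GL} B. Guo, L. Ling, Rogue wave, breathers and bright-dark-rogue solutions for the coupled Schr\"odinger equations, Chin. Phys. Lett. 28 (2011) 110202.
\bibitem{Bar} F. Baronio, A. Degasperis, M. Conforti, S. Wabnitz, Solutions of the vector nonlinear Schr\"odinger equations: evidence for deterministic rogue waves, Phys. Rev. Lett. 109 (2012) 044102.
\bibitem{MQG} G. Mu, Z. Qin, R. Grimshaw, Dynamics of rogue waves on a multisoliton background in a vector nonlinear Schr\"odinger equation, SIAM J. Appl. Math. 75 (2015) 1; arXiv:1404.2988.
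\bibitem{TP} R.S. Tasgal, M.J. Potasek, Soliton solutions to coupled higher-order nonlinear Schr\"odinger equations, J. Math. Phys. 33 (1992) 1208.
\bibitem{WLC} X. Wang, Y. Li, Y. Chen, Generalized Darboux transformation and localized waves in coupled Hirota equations, Wave Motion 51 (2014) 1149.
\bibitem{XC} T. Xu, Y. Chen, Localized nonlinear waves of the three-component coupled Hirota equation by the generalized Darboux transformation, arXiv:1704.07021.
\bibitem{ZLY} G. Zhang, L. Ling, Z. Yan, Higher-order vector Peregrine solitons and asymptotic estimates for the multi-component nonlinear Schr\"odinger equations, arXiv:2012.15603.
\bibitem{WZW} W. Weng et al., Rational vector rogue waves for the $n$-component Hirota equation with non-zero backgrounds, Physica D 427 (2021) 133005.
\bibitem{CWWZ} H. Chen, D. Wu, C. Wu, G. Zhang, Vector rogue wave patterns associated with generalized Hermite and Okamoto polynomials, arXiv:2609.14457.
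\bibitem{Weng} W. Weng, G. Zhang, S. Chen, Z. Zhou, Z. Yan, Vector semi-rational rogon-solitons and asymptotic analysis for any multi-component Hirota equations with mixed backgrounds, Commun. Theor. Phys. 74 (2022), doi:10.1088/1572-9494/ac6799.
\bibitem{Olm} E. Olmedilla, Multiple pole solutions of the non-linear Schr\"odinger equation, Physica D 25 (1987) 330.
\bibitem{Sch} C. Schiebold, Asymptotics for the multiple pole solutions of the nonlinear Schr\"odinger equation, Nonlinearity 30 (2017) 2930.
\bibitem{WZ} Y.-C. Wei, H.-Q. Zhang, Vector multi-pole solutions in the $r$-coupled Hirota equation, Wave Motion 112 (2022) 102959.
\bibitem{ZGXJ} H. Zhang, X. Geng, B. Xue, M. Jia, The focusing coupled nonlinear Schr\"odinger equation with parallel nonzero boundary conditions: long-time asymptotics, arXiv:2610.37183.
\bibitem{TU} C.-L. Terng, K. Uhlenbeck, B\"acklund transformations and loop group actions, Comm. Pure Appl. Math. 53 (2000) 1.
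\bibitem{Pot} V.P. Potapov, The multiplicative structure of $J$-contractive matrix functions, Amer. Math. Soc. Transl. (2) 15 (1960) 131.
\end{thebibliography}

\end{document}
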